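\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\heading}[1]{\par\smallskip\noindent\textbf{#1:}\quad}

\title{Gradient estimates for parabolic equations\\ by parallel chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the main estimate in Clutterbuck's thesis
\emph{Parabolic equations with continuous initial data}. For a class of equations
containing anisotropic mean curvature flow, that estimate bounds the modulus of
continuity and the gradient of a solution using only its initial oscillation and
the elapsed time.

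The proof compares a chord only with chords parallel to it, so no distance
function is differentiated twice. It covers the periodic, Neumann and Dirichlet
problems. The existence theorems for continuous initial data follow.
\end{abstract}

\section{Preface}

\subsection*{Mean curvature flow}

The graph of a function $u$ moves by mean curvature when
\begin{equation}\label{mcf}
u_t=\left(\delta_{ij}-\frac{D_iu\,D_ju}{1+|Du|^2}\right)D_{ij}u .
\end{equation}
Diffusion in the direction of $Du$ fades as the graph steepens, so regularity
depends on a gradient bound. Ecker and Huisken \cite{EH} found one in terms of the
initial gradient. Clutterbuck \cite{C} found one in terms of the initial
\emph{oscillation}, for a large class of equations
\begin{equation}\label{pde}
u_t=a^{ij}(Du,t)D_{ij}u+b(Du,t),
\end{equation}
by showing that a solution of a one-dimensional equation dominates
$|u(y,t)-u(x,t)|$. This is Theorem 5.1 and Corollary 5.2 of \cite{C}, with
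boundary versions in Theorems 5.3 and 5.4; for \eqref{mcf} it is largely joint
work with Andrews. We prove all four statements. The separate results of
\cite{C} on one-dimensional equations and on estimates local in space are not
considered.

\subsection*{Earlier proofs}

The proofs in \cite{C} and in the published version by Andrews and Clutterbuck
\cite{AC2} double the space variables, following Kru\v zkov \cite{K}. They compute
the $2n\times2n$ Hessian of $u(y,t)-u(x,t)-\phi(|y-x|,t)$, which contains singular
terms $\phi'/|y-x|$. Mixed derivatives are then added with undetermined
coefficients, the coefficients are chosen to cancel the singular terms, and the
resulting block matrix is shown to be positive semi-definite.

The treatment closest to ours is that of Li \cite{Li}, for viscosity solutions.
He extracts from the block Hessian an ordering of the two Hessians of $u$ and a
bound on the trace of their difference. His application to \eqref{pde}
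\cite[Section 4]{Li} passes through a bound $[a^{ij}]\ge\alpha I$, which is
stronger than the hypothesis of \cite{C}; see Example 2 below.

\subsection*{Gradient estimates using parallel chords}

Our proof is still a maximum principle in two points. It is shorter in three
places.
\begin{itemize}
\item The hypothesis of \cite{C} is a lower bound for $[a^{ij}]$ by a matrix of
rank one. To use it in this form, it is enough to slide the chord from $x$ to $y$
and to lengthen it. The block matrices and the singular terms never appear.
\item The gradient bound comes from substituting one logarithm into the theorem.
No implicitly defined barrier, and no one-dimensional existence or comparison
theory, is needed.
\item For the Dirichlet problem we slide one end of the chord along the boundary.
This replaces the separate boundary estimate of \cite{C,AC2}, the formula for the
Hessian of the distance to the boundary, and the analysis of the cut locus in
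\cite{AC2}.
\end{itemize}
Barriers need not be monotone or concave in any of the three problems.

Several ingredients are borrowed. Moving two points together and then apart is
the device of Ishii and Lions \cite{IL}; see \cite{PP} for parabolic equations and
\cite{A} for geometric ones. Translating barriers are used in \cite{AC1}, where
the logarithm is among the examples. The perturbation at a Neumann boundary is
the one in \cite[Section 5]{Li}. At a Dirichlet boundary, the length of our chord
is a support function for the distance, in the spirit of Calabi \cite{Ca}.

\subsection*{Existence results}

Sections \ref{sec:reduction}--\ref{sec:boundary} use only calculus. In Section
\ref{sec:existence} we add the classical theory for smooth data and recover
Theorems 6.2 and 7.1 of \cite{C}, on mean curvature flow from continuous initial
data.

\section{Reduction to one space dimension}\label{sec:reduction}

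Throughout, $A=[a^{ij}]$ is symmetric and $\alpha\ge0$ is a function with
\begin{equation}\label{alpha}
A(se,t)\ \ge\ \alpha(s,t)\,e\otimes e
\qquad\text{for all $s\ge0$ and all unit vectors $e$.}
\end{equation}
For $A\ge0$ and $s>0$, this says exactly that $\alpha$ is at most the function
\[
\tilde\alpha(s,t)=\inf_{|p|=s,\ v\cdot p\ne0}\ \frac{|p|^2\,v^TA(p,t)v}{(v\cdot p)^2}
\]
of \cite{C}. (There $A$ is smooth, and the case $s=0$ is understood by
continuity.) A \emph{solution} is continuous up to $t=0$ and up to the boundary,
and is $C^{2,1}$ for $t>0$.

\heading{Example 1} For \eqref{mcf} we may take $\alpha=1/(1+s^2)$. The
coefficient matrix of an anisotropic mean curvature flow is at least a positive
constant $c$ times that of \eqref{mcf} \cite[Section 3]{AC2}, so there we may take
$\alpha=c/(1+s^2)$.

\heading{Example 2} For $A=I+p\otimes p$ we may take $\alpha=1+s^2$, although the
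least eigenvalue of $A$ is $1$ when $n\ge2$.

\medskip
The whole calculation is as follows. Fix $t>0$ and a $C^2$ function $\phi$, and
suppose that $u(y)-u(x)-\phi(|y-x|)$ has an interior local maximum at a pair
$x\ne y$. Write
\[
e=\frac{y-x}{|y-x|},\qquad H=D^2u(y)-D^2u(x).
\]
The first derivatives in $x$ and $y$ vanish, and each of the functions
\[
v\mapsto u(y+v)-u(x+v),\qquad
s\mapsto u(y+se)-u(x-se)-\phi(|y-x|+2s)
\]
has a local maximum at zero. These three facts give, in order,
\begin{equation}\label{chord}
Du(x)=Du(y)=\phi'e,\qquad H\le0,\qquad H(e,e)\le4\phi''.
\end{equation}
Since the gradients agree, $A$ and $b$ take the same values at both points. Since
$A-\alpha\,e\otimes e\ge0$ and $H\le0$, the product of these two matrices has
non-positive trace. Thus \eqref{pde} and \eqref{chord} imply
\begin{equation}\label{key}
u_t(y)-u_t(x)=\trace(AH)\ \le\ \alpha H(e,e)\ \le\ \min\{0,\,4\alpha\phi''\},
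\qquad \alpha=\alpha(|\phi'|,t).
\end{equation}

\section{Estimates in the periodic case}\label{sec:periodic}

Fix $M>0$. A \emph{barrier for $\alpha$} is a lower semicontinuous function
$\phi:[0,\infty)\times[0,T]\to[0,\infty)$, of class $C^{2,1}$ for $r,t>0$, such
that
\begin{gather}
\phi(r,0)\ge M\ \text{ for } r>0,\qquad
\liminf_{r\to\infty}\ \inf_t\phi(r,t)\ge M,\label{data}\\
\phi_t\ge4\alpha(|\phi'|,t)\,\phi''\quad\text{wherever $r,t>0$ and $\phi<M$.}
\label{super}
\end{gather}
The barrier of \cite{C} is $\phi(r,t)=M\varphi(r/M,t/M^2)$, where $\varphi\ge0$ is
continuous for $z>0$, $t\ge 0$ and solves
\begin{equation}\label{varphi}
\varphi_t=4\alpha(|\varphi'|,M^2t)\,\varphi'',\qquad
\varphi(0,t)=0,\qquad \varphi(z,0)=1\ \ (z>0),\qquad
\lim_{z\to\infty}\varphi(z,t)=1 .
\end{equation}
The remark at the end of this section discusses these conditions.

\begin{theorem}\label{main}
Let $u:\R^n\times[0,T]\to\R$ be a solution of \eqref{pde}, periodic with respect
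to a lattice of rank $n$, with $\osc u(\cdot,0)\le M$. Then every barrier $\phi$
for $\alpha$ satisfies
\begin{equation}\label{estimate}
|u(y,t)-u(x,t)|\le\phi(|y-x|,t).
\end{equation}
In particular, $|u(y,t)-u(x,t)|\le M\varphi\left(|y-x|/M,\,t/M^2\right)$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose also that $s^2\alpha(s,t)\ge A_0>0$ for all $s\ge P>0$. Then for
$0<t\le T$,
\begin{equation}\label{gradient}
|Du(x,t)|\le P\exp\left(\frac{M^2}{4A_0t}\right).
\end{equation}
\end{corollary}

As $te^{1/t}\ge1$, this contains the bound $C_1\sqrt t\,(1+t)\exp(C_2/t)$ of
\cite{C}. It also improves the bound $P\exp(1+M^2/(A_0t))$ stated in \cite{AC2}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\epsilon>0$. At a maximum of $u(y,t)-u(x,t)-\epsilon t$ with $t>0$, both
gradients would vanish and $H\le0$, making the time derivative negative. This is
impossible, so $\osc u(\cdot,t)\le M$ for all $t$.

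Now suppose that
\[
Z=u(y,t)-u(x,t)-\phi(|y-x|,t)-\epsilon t
\]
has a positive supremum. It is attained, by periodicity, upper semicontinuity and
\eqref{data}. As $Z>0$ at the maximum point, we have $x\ne y$ and $\phi<M$ there,
and hence $t>0$. By \eqref{key} and \eqref{super},
\[
0\le Z_t\le4\alpha\phi''-\phi_t-\epsilon\le-\epsilon,
\]
a contradiction. So $Z\le0$. Let $\epsilon\to0$, and interchange $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By shortening the time interval we may assume $t=T$. Put $k=M/(4A_0T)$,
$L=Pe^{kM}$ and
\[
\phi(r,t)=M\left(1-\frac tT\right)+\frac1k\log(1+kLr).
\]
This is non-negative and satisfies \eqref{data}, with $\phi'=L/(1+kLr)$ and
$\phi''=-k\phi'^2$. Where $\phi<M$ we have $1+kLr<e^{kM}$, so $\phi'>P$ and
\[
4\alpha\phi''=-4k\,\alpha\,\phi'^2\le-4kA_0=\phi_t .
\]
Hence $\phi$ is a barrier. Since $\phi(r,T)\le Lr$, the function $u(\cdot,T)$ is
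$L$-Lipschitz.
\end{proof}

\heading{Remark} Nothing is lost in our reading of \eqref{varphi}. The factor
$M^2$ inside $\alpha$ is dictated by scaling, and matters only when $\alpha$
depends on time. The condition $\varphi\ge0$ is tacit in \cite{C}, and the
conclusion is plainly false without it.

Also, \eqref{data} holds even if the limit in \eqref{varphi} is only assumed for
each fixed $t$. For smooth coefficients, as in \cite{C}, there is a $\Lambda$ with
$\alpha\le\Lambda$ for $s\le1$. If $R\ge4$, then
$1-4\left((z-R)^2+8\Lambda t\right)/R^2$ is a subsolution on $|z-R|\le R/2$. It is
at most $1$ initially and at most $0$ at both ends. By the maximum principle,
$\varphi(R,t)\ge1-32\Lambda t/R^2$.

\section{Estimates for the Neumann and Dirichlet problems}\label{sec:boundary}

In this section $\Omega$ is a bounded domain with $C^2$ boundary and outward unit
normal $\nu$, and $\osc u(\cdot,0)\le M$. Solutions of the Neumann problem are
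$C^{2,1}$, and satisfy the equation, up to the boundary for $t>0$.

\begin{theorem}[Neumann problem]\label{neumann}
Let $\Omega$ be convex, and let $u$ solve \eqref{pde} with $D_\nu u=0$ on
$\partial\Omega$ for $t>0$. Then \eqref{estimate} holds on $\overline\Omega$ for
every barrier for $\alpha$. Under the hypothesis of Corollary \ref{cor}, so does
\eqref{gradient}.
\end{theorem}

\begin{theorem}[Dirichlet problem]\label{dirichlet}
Let $\partial\Omega$ have non-negative mean curvature, and let $u$ solve
\eqref{mcf} with $u=0$ on $\partial\Omega$. Put $\alpha=1/(1+s^2)$. Then
\eqref{estimate} holds on $\overline\Omega$ for every barrier for $\alpha/4$, and
$|Du|\le\exp(2M^2/t)$.
\end{theorem}

With $\alpha/4$ in place of $\alpha$, equation \eqref{varphi} is curve shortening
flow. The choice $M=2\sup|u(\cdot,0)|$ then gives Theorem 5.4 of \cite{C}.

The two proofs begin in the same way. For $w\in C^2(\overline\Omega)$,
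\begin{equation}\label{bdrymax}
\text{at a boundary maximum with $D_\nu w\le0$, we have $Dw=0$ and $D^2w\le0$.}
\end{equation}
Indeed $Dw$ is a non-negative multiple of $\nu$, so it vanishes. Then
$D^2w(v,v)\le0$ for inward vectors $v$, and so for all $v$ by evenness and
continuity. In the Neumann case it follows as before that $\osc u(\cdot,t)\le M$.
In the Dirichlet case this is the usual maximum principle.

We give $Z$ one more variable, $d\ge0$:
\[
Z=u(y,t)-u(x,t)-\phi(|y-x|+d,\,t)-\epsilon t,\qquad x,y\in\overline\Omega .
\]
Suppose that $m=\sup Z>0$. The set $\{Z\ge m/2\}$ is compact, and on it $x\ne y$,
$\phi<M$ and $t>0$. At any maximum point we have $Z_t\ge0$, and also $\phi'\ge0$,
because $d$ is free to increase. In each case we find a maximum point with
$Z_t<0$. This contradiction proves \eqref{estimate}, on taking $d=0$ and
$\epsilon\to0$. The logarithmic barrier then gives the gradient bounds, with
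$P=1$ and $A_0=1/8$ in Theorem \ref{dirichlet}.

\begin{proof}[Proof of Theorem \ref{neumann}]
Place the origin in $\Omega$, and fix a time at which $m$ is attained. For small
$\delta>0$, maximise $Z-\delta(|x|^2+|y|^2)$ over $(x,y,d)$. At the maximum,
$Z\ge m-O(\delta)$ and again $\phi'\ge0$. If $y$ were on $\partial\Omega$, the
outward normal derivative in $y$ would be
\[
-\phi'\,e\cdot\nu-2\delta\,y\cdot\nu<0
\]
by convexity, which is impossible at a maximum. The same argument applies to $x$.
So both points are interior, and \eqref{chord} holds with errors $O(\delta)$.
Letting $\delta\to0$ along a subsequence, we reach a maximum point of $Z$ at which
\eqref{chord} holds exactly. There \eqref{key} and \eqref{super} give
$Z_t\le-\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dirichlet}]
Here $\phi_t\ge\alpha\phi''$ at every maximum point. If $x$ and $y$ are interior,
then \eqref{key} gives $Z_t\le-\epsilon$, because
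$\min\{0,4\alpha\phi''\}\le\alpha\phi''$. They cannot both be on the boundary, as
$Z>0$.

In the remaining case, replacing $u$ by $-u$ if necessary, we may assume
$x\in\partial\Omega$ and $y\in\Omega$. Move $x$ to a boundary point nearest to
$y$, and increase $d$ so that $r=|y-x|+d$ is unchanged. This does not change $Z$.
Choose orthonormal coordinates with $x=0$ and $e=e_n$. Near $x$, the domain lies
above a graph $x^n=f(\xi)$, $\xi\in\R^{n-1}$, with $f(0)=0$, $Df(0)=0$ and
$\Delta f(0)\ge0$.

The chord from $(\xi,f(\xi))$ to $y+(\xi,s)$ is parallel to $e_n$ and has length
$|y|+s-f(\xi)$. Therefore
\[
(\xi,s)\mapsto u\big(y+(\xi,s),t\big)-\phi\big(r+s-f(\xi),t\big)
\]
has a local maximum at zero. At $y$ this gives
\[
Du=\phi'e_n,\qquad D_{nn}u\le\phi'',\qquad
\sum_{i<n}D_{ii}u\le-\phi'\Delta f(0)\le0 .
\]
Hence $u_t(y,t)=\sum_{i<n}D_{ii}u+\alpha D_{nn}u\le\alpha\phi''$. Since
$u(x,\cdot)\equiv0$, we again have $Z_t\le-\epsilon$.
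\end{proof}

\section{Existence for continuous initial data}\label{sec:existence}

We consider \eqref{mcf} on a bounded domain, in two settings.
\begin{itemize}
\item[(N)] $\Omega$ is smooth and convex, $u_0\in C(\overline\Omega)$, and the
boundary condition is $D_\nu u=0$.
\item[(D)] $\partial\Omega$ is $C^2$ with non-negative mean curvature,
$u_0\in C(\overline\Omega)$ vanishes on $\partial\Omega$, and the boundary
condition is $u=0$.
\end{itemize}
Write $\Omega^*=\overline\Omega$ in case (N) and $\Omega^*=\Omega$ in case (D). Call
$u_0$ \emph{admissible} if $u_0\in C^\infty(\overline\Omega)$ and $D_\nu u_0=0$ in
case (N), or if $u_0\in C_c^\infty(\Omega)$ in case (D). We quote two classical
facts.
\begin{enumerate}
\item Admissible data have a solution for all time, smooth on
$\Omega^*\times(0,\infty)$. This is due to Huisken \cite{H} for (N) and to
Lieberman \cite{L1} for (D), and is also the starting point in \cite{C}.
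\item For such solutions, a bound on $|u|+|Du|$ over $\Omega\times[\tau,T]$, with
$\tau>0$, bounds every derivative on each compact subset of
$\Omega^*\times(\tau,T]$. This follows from the H\"older gradient and Schauder
estimates for uniformly parabolic equations \cite[Chapters IV, XII, XIII]{L2}.
\end{enumerate}

The comparison principle holds in both settings. Let a subsolution $u$ start below
a supersolution $v$, with $D_\nu u\le D_\nu v$ on $\partial\Omega$ in case (N), or
$u\le v$ there in case (D). At a positive maximum of $u-v-\epsilon t$ we would have
$Du=Dv$ and $D^2u\le D^2v$, using \eqref{bdrymax} in case (N), and so a negative
time derivative. Hence $u\le v$.

\begin{theorem}
Problems \textup{(N)} and \textup{(D)} each have a unique solution
$u\in C(\overline\Omega\times[0,\infty))\cap C^\infty(\Omega^*\times(0,\infty))$
with $u(\cdot,0)=u_0$. If $\omega$ is a concave, non-decreasing modulus of
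continuity for $u_0$, then
\[
|u(z,t)-u_0(z)|\le2\,\omega\big(\sqrt{2nt}\,\big).
\]
\end{theorem}

\begin{proof}
There are admissible $u_0^k$ converging uniformly to $u_0$. This is clear for (D).
For (N), the admissible functions form an algebra containing the constants. It
contains $C_c^\infty(\Omega)$, and an extension of every smooth function on
$\partial\Omega$ (constant along normals near the boundary). So it separates
points, and the Stone--Weierstrass theorem applies.

By comparison, the corresponding solutions satisfy
$\sup|u^k-u^l|\le\sup|u_0^k-u_0^l|$. They therefore converge uniformly on
$\overline\Omega\times[0,\infty)$ to a continuous $u$ with initial value $u_0$.
Theorem \ref{neumann} or \ref{dirichlet} bounds $|Du^k|$ for $t\ge\tau>0$,
independently of $k$. By the second quoted fact the convergence is locally smooth
on $\Omega^*\times(0,\infty)$, so $u$ solves the problem. Uniqueness follows by
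comparison.

For the last claim, fix $z\in\overline\Omega$ and $\rho>0$, and take the standard
paraboloid
\[
v(x,t)=u_0(z)+\omega(\rho)\left(1+\frac{|x-z|^2+2nt}{\rho^2}\right).
\]
It is a supersolution, since $\trace A\le n$. It lies above $u_0$ at all times,
since $\omega(r)\le\omega(\rho)\max\{1,r/\rho\}$. On a convex domain it has
$D_\nu v\ge0$. So $u\le v$ in both cases. Take $x=z$ and $\rho=\sqrt{2nt}$, and
repeat the argument for $-u$.
\end{proof}

\end{document}
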